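\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\bf Global well-posedness of conservative solutions for the Serre--Green--Naghdi equations with surface tension and the regularized Saint-Venant system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study a class of one-dimensional fluid models that contains the Serre--Green--Naghdi equations with surface tension and the regularized Saint-Venant system of Clamond and Dutykh. Smooth solutions of these two systems can break in finite time. We prove that the Cauchy problem is well posed in the energy space $H^1$, among weak solutions that conserve mass, momentum, energy and circulation. The solution continues uniquely through every gradient blow-up for as long as the depth stays away from zero, and it is global below an explicit energy threshold. The solution map is Lipschitz from $H^1$ to $L^2$. The proof uses the double transportation idea developed for liquid crystal waves by Bressan and Chen and by Cai, Chen and Shen. The new difficulty is a nonlocal pressure which is rough in time. We control it through its integrals along curves.
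\end{abstract}

\section{Introduction}

In this paper, we consider the Cauchy problem for the system
\begin{gather}
h_t+(hu)_x=0,\qquad (hu)_t+(hu^2+P)_x=0,\label{sys}\\
P=p-(\mu u_x)_t-(\mu uu_x+h\kappa h_x)_x-\tfrac12(h\mu'-\mu)u_x^2+\tfrac12(h\kappa'+3\kappa)h_x^2 .\label{P}
\end{gather}
Here $t\ge0$, $x\in\R$, $h>0$ is the depth or density, and $u$ is the velocity. The coefficients $\mu(h)$ and $\kappa(h)$ are smooth and positive on $(0,\infty)$. The hydrostatic pressure is $p=hU'-U$, where $U(h)$ is smooth, $U''>0$, and $U(\bar h)=U'(\bar h)=0$ at a rest state $\bar h>0$. The data satisfy
\begin{equation}\label{ID}
(h,u)|_{t=0}=(h_0,u_0),\qquad h_0-\bar h\in H^1(\R),\quad u_0\in H^1(\R),\quad \inf h_0>0 .
\end{equation}
Throughout we assume the genuine nonlinearity condition
\begin{equation}\label{gn}
\frac{dc}{dh}\ne0\quad\text{for all }h>0,\qquad\text{where } c:=h^2\sqrt{\kappa/\mu}.
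\end{equation}

We briefly recall where these equations come from. Let $U=\frac g2(h-\bar h)^2$. The choice $\mu=h^3/3$, $\kappa=\gamma>0$ gives the Serre--Green--Naghdi equations with surface tension \cite{GN,DM}, a fully nonlinear model for long capillary--gravity waves:
\[
P=\tfrac g2(h^2-\bar h^2)+\tfrac13h^3(u_x^2-u_{xt}-uu_{xx})-\gamma\big(hh_{xx}-\tfrac12h_x^2\big).\tag{SGN}
\]
The choice $\mu=\beta h^3$, $\kappa=\beta gh^2$ with $\beta>0$ gives the non-dispersive regularization of the Saint-Venant system introduced in \cite{CD}:
\[
P=\tfrac g2(h^2-\bar h^2)+\beta h^3(u_x^2-u_{xt}-uu_{xx})-\beta gh^2\big(hh_{xx}+\tfrac12h_x^2\big).\tag{rSV}
\]
We have $c^2=3\gamma h$ and $c^2=gh^3$ respectively, so \eqref{gn} holds. For general $U$, the relation $\kappa=\mu U''/h$ gives the Hamiltonian regularizations of the barotropic Euler equations of \cite{GCJ}.

Smooth solutions obey two further conservation laws. Set
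\[
\mathcal E=\tfrac12hu^2+U+\tfrac12\mu u_x^2+\tfrac12\kappa h_x^2,\qquad \mathcal K=u-\mu h^{-2}h_xu_x .
\]
Then
\begin{equation}\label{laws}
\mathcal E_t+\big(u\mathcal E+uP+h\kappa h_xu_x\big)_x=0,\qquad
\mathcal K_t+\Big(u\mathcal K+\frac{P+2U-\mathcal E}{h}\Big)_x=0 .
\end{equation}
The first is conservation of energy. The second is conservation of circulation. For (SGN), $\mathcal K$ differs by an $x$-derivative from the tangential velocity $u-(h^3u_x)_x/(3h)$ discussed in \cite{GKK}.

\subsection{Existing results}

For (rSV), Liu, Pego and Pu \cite{LPP} proved local well-posedness of classical solutions and showed that derivatives can blow up in finite time. Weakly singular travelling waves were found in \cite{PPDC}. For (SGN), blow-up was proved by Guelmame \cite{G1}. The closest global result that we know is the following. It is not used in our proofs.

\begin{Theorem}[Dissipative solutions \cite{G2}]\label{thmG}
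For data \eqref{ID} with energy less than $\sqrt{g\gamma}\,\bar h^2$, the system {\rm(SGN)} has a global dissipative weak solution, whose Riemann invariants satisfy a one-sided Oleinik inequality.
\end{Theorem}

The proof is by compactness and gives neither uniqueness nor stability. To our knowledge, energy conservative solutions have not been constructed for (SGN) or (rSV), and no class of weak solutions was known in which either system is well posed beyond blow-up.

Much more is known for the Camassa--Holm equation \cite{BCo}, which is nonlocal but has a single family of characteristics. The same is true of the variational wave equation $w_{tt}-c(w)(c(w)w_y)_y=0$, which has two families but is local. For the latter, conservative solutions were constructed by Bressan and Zheng \cite{BZ} and shown to be unique by Bressan, Chen and Zhang \cite{BCZ}. Bressan and Chen \cite{BC} found a transport metric in which the flow is Lipschitz. Cai, Chen and Shen \cite{CCS} extended it to a wave system for nematic liquid crystals; see also \cite{CHS} for the compressible Euler equations. A variational wave equation with a source determined by a fixed point argument appears in the existence theory of Chen, Huang and Liu \cite{CHL}. System \eqref{sys}--\eqref{P} has both two families of characteristics and an instantaneous nonlocal coupling.

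\subsection{Our main results}

\begin{Definition}\label{defcons}
A {\bf conservative solution} on $[0,T]$ is a triple $(h,u,P)$ with
\[
h-\bar h,\ u,\ P\in L^\infty(0,T;H^1(\R)),\qquad \inf h>0,
\]
which satisfies \eqref{sys}, \eqref{P} and \eqref{laws} against test functions in $C_c^1([0,T)\times\R)$. The initial values of the densities $h$, $hu$, $\mu u_x$, $\mathcal E$, $\mathcal K$ are those computed from $(h_0,u_0)$.
\end{Definition}

By \eqref{sys}, $h_t$ and $u_t$ belong to $L^\infty(0,T;L^2)$. Hence $h$ and $u$ are H\"older continuous with exponent $1/2$. Let $E_0=\int\mathcal E\,dx$ be the energy of the data, and put
\[
E_*:=2\min\Big\{\int_0^{\bar h}\sqrt{2U\kappa}\,dh,\ \int_{\bar h}^\infty\sqrt{2U\kappa}\,dh\Big\}\in(0,\infty].
\]

\begin{Theorem}[Existence and uniqueness]\label{main1}
Assume \eqref{gn}. For all data \eqref{ID} there are $T_*\in(0,\infty]$ and a triple $(h,u,P)$ which is a conservative solution on $[0,T]$ for every $T<T_*$, with the following properties.
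\begin{itemize}
\item[\rm(i)] Every conservative solution with these data is a restriction of this one.
\item[\rm(ii)] $\int\mathcal E(t,x)\,dx=E_0$ for almost every $t<T_*$.
\item[\rm(iii)] If $T_*<\infty$, then $\sup_{t<T_*}\big(\|h(t)\|_{L^\infty}+\|1/h(t)\|_{L^\infty}\big)=\infty$.
\item[\rm(iv)] If $E_0\le E<E_*$, then $T_*=\infty$, and $h$ stays in a compact subset of $(0,\infty)$ determined by $E$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[Lipschitz dependence]\label{main2}
Assume \eqref{gn}. Consider two conservative solutions on $[0,T]$ with energies at most $E$ and with $h,\tilde h\in[1/L,L]$. Then
\begin{equation}\label{lip}
\sup_{0\le t\le T}\big\|(h-\tilde h,u-\tilde u)(t)\big\|_{L^2}\le C(T,E,L)\,\big\|(h_0-\tilde h_0,u_0-\tilde u_0)\big\|_{H^1}.
\end{equation}
Under the same bounds, convergence of a sequence of data in $H^1$ implies convergence of the solutions in $H^1$ at almost every time.
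\end{Theorem}

For (SGN), $E_*=\sqrt{g\gamma}\,\bar h^2$, which is the threshold of Theorem \ref{thmG}. For (rSV), $E_*=\frac13g\sqrt\beta\,\bar h^3$. In both cases any finite energy bounds $h$ from above, so only drying can terminate a solution of large energy. We do not decide whether drying occurs. If $E_*=\infty$, all solutions are global.

This paper has five sections and an appendix. Section 2 reduces the system to a wave equation with a nonlocal source and explains the main ideas. Section 3 introduces the transport cost and solves the wave equation with a prescribed source. Section 4 estimates the nonlocal pressure by the transport cost. Section 5 proves the two theorems. The appendix constructs characteristic coordinates for an arbitrary conservative solution.

\section{Basic setup and main ideas}

\subsection{A wave equation with a nonlocal source}

Let $y$ be the mass coordinate, defined by $y_x=h$, $y_t=-hu$, $y(0,0)=0$. From now on, $\partial_t$ is taken at fixed $y$. Put $v=1/h$, and define $w=w(v)$ by
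\[
\frac{dv}{dw}=b:=(h\mu)^{-1/2},\qquad w(1/\bar h)=0 .
\]
We regard $b,c,p$ as functions of $w$, and a prime on them denotes $d/dw$. Set
\[
a=\frac{c'}{4c},\qquad \Pi(w)=\int_0^w bc^2,\qquad f=b\,(p+\Pi).
\]
Then $a\neq0$ and $f(0)=0$. We also use
\[
R=w_t+cw_y,\qquad S=w_t-cw_y,\qquad e=\frac{R^2+S^2}4,\qquad j=w_tw_y=\frac{R^2-S^2}{4c}.
\]
In the original variables,
\begin{equation}\label{RS}
R=h^{-1/2}(\sqrt\mu\,u_x-\sqrt\kappa\,h_x),\qquad S=h^{-1/2}(\sqrt\mu\,u_x+\sqrt\kappa\,h_x).
\end{equation}

\begin{Definition}
Let $Q\in L^\infty(0,T;H^1)$. A function $w\in L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$ is a {\bf conservative wave with source $Q$} and data $(w_0,w_1)\in H^1\times L^2$ if $w(0)=w_0$ and, with $F=f(w)-b(w)Q$,
\begin{gather}
w_{tt}-(c^2w_y)_y+cc'w_y^2=F,\label{wave}\\
e_t-(c^2j)_y=Fw_t,\qquad j_t-e_y=Fw_y .\label{ej}
\end{gather}
These equations hold weakly on $[0,T)\times\R$, with the initial values of $w_t,e,j$ computed from $(w_0,w_1)$.
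\end{Definition}

Define the nonlocal operator
\begin{equation}\label{Qdef}
\cQ[w]:=\big(-\partial_y^2+b(w)^2\big)^{-1}(bf+N),\qquad N:=b'w_t^2-c\,(bc)'w_y^2 .
\end{equation}

\begin{Lemma}\label{equiv}
Conservative solutions of \eqref{sys}--\eqref{ID} correspond one-to-one to conservative waves that have source $Q=\cQ[w]$, have data $w_0=w(1/h_0)$ and $w_1=\partial_yu_0/b(w_0)$, and take values in a compact subset of the range of $w(v)$. The correspondence is given by $Q=P+\Pi(w)$.
\end{Lemma}

\begin{proof}
The map $(t,x)\mapsto(t,y)$ is a bi-Lipschitz $C^1$ diffeomorphism. Changing variables in the test functions, as in \cite{W}, turns a law $(h\mathcal A)_t+(hu\mathcal A+\mathcal B)_x=h\mathcal C$ with locally integrable terms into $\mathcal A_t+\mathcal B_y=\mathcal C$, and conversely. Thus \eqref{sys} becomes
\begin{equation}\label{psys}
v_t=u_y,\qquad u_t+P_y=0 .
\end{equation}
Equation \eqref{wave} has fluxes in $L^2$ and its other terms are in $L^1_{\rm loc}$. So it admits test functions in $H^1\cap C_c$, and it may be multiplied by any smooth function of $w$. Multiplied by $1/(bh)$, with $F=b(p-P)$, it is the Lagrangian form of \eqref{P}.

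By \eqref{psys} and the chain rule in $H^1$,
\[
\big(\tfrac12u^2+vU\big)_t+(Pu)_y=-Fw_t,\qquad (uv)_t+\big(Pv+vU-\tfrac12u^2\big)_y=-Fw_y .
\]
The sums of these identities and \eqref{ej} are the Lagrangian forms of \eqref{laws}. Finally, \eqref{wave} multiplied by $b$ reads
\[
v_{tt}=\Pi(w)_{yy}+N+bf-b^2Q .
\]
Hence $Q=\cQ[w]$ is equivalent to $v_{tt}+P_{yy}=0$, which follows from \eqref{psys}.

Conversely, given $w$, put $P=Q-\Pi(w)$ and $u=u_0-\int_0^tP_y$. Then $(v_t-u_y)_t=0$ with zero initial value. This gives \eqref{psys} and $u\in L^\infty(0,T;H^1)$. The Eulerian position $x=\chi(t,y)$ is recovered from $\chi_y=v$, $\chi_t=u$, $\chi(0,0)=0$.
\end{proof}

\subsection{Conventions}

We fix a compact interval of values of $w$ containing $0$, and modify $c,b,f$ outside it. We may thus assume that they are defined on $\R$, are bounded together with their derivatives, and satisfy
\[
0<c_0\le c\le c_1,\qquad b\ge b_0>0,\qquad c'\ne0 .
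\]
Let $K_w(y,y')$ be the Green function of $-\partial_y^2+b(w)^2$. It is symmetric, and the maximum principle gives $0<K_w\le e^{-b_0|y-y'|}/(2b_0)$. Integrating $\partial_y^2K_w=b^2K_w$ from infinity gives the same decay for its space derivatives. The resolvent identity gives $\partial_tK_w=-\int K_w(y,z)(b^2)_tK_w(z,y')\,dz$. Therefore
\begin{gather}
|K_w|+|\nabla_{t,y,y'}K_w|\le C_0(1+\|w_t\|_{L^2})\,e^{-b_0|y-y'|/2},\label{K}\\
\|\cQ[w]\|_{H^1}+\|\cQ[w]\|_{W^{1,\infty}}\le C_0\big(\|w\|_{L^2}+\|w_t\|_{L^2}^2+\|w_y\|_{L^2}^2\big).\label{Qb}
\end{gather}
Here and below, $C_0$ depends only on the coefficients.

We denote by $\mathcal B_M$ the set of measurable $Q$ with $\|Q(t)\|_{H^1}+\|Q(t)\|_{W^{1,\infty}}\le M$ for a.e.\ $t\in[0,T]$, extended by zero to other times. In Sections 3 and 4, sources lie in $\mathcal B_M$ and data satisfy $\|w_0\|_{H^1}+\|w_1\|_{L^2}\le M$. The constants $C$, and those in $\lesssim$ and $\approx$, depend only on $M$, an upper bound for $T$, and the coefficients.

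\subsection{Main ideas}

\paragraph{1.} Following \cite{BC,CCS}, we transport backward and forward waves separately. In the backward family we pay for the displacement and for the change of the three measures with densities $1$, $R$, $R^2$. A key point of \cite{CCS} is to treat the change of the measure with density $R$ as a single quantity. Its source is only quadratic, and here this lets us pass from the transport cost to estimates at a fixed time (Lemma \ref{fixed}). We compare two solutions directly, so no generic regularity theorem is needed.

\paragraph{2.} Two solutions are compared where characteristics with the same labels cross. These crossings occur at different times. The pressure $Q$ is Lipschitz in $y$, but $N$ contains the product $RS$, and the energy gives no Lipschitz bound for $Q$ in $t$. So we never compare values of $Q$. We compare only its integrals along curves, using the norm
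\begin{equation}\label{star}
\|q\|_{*,\tau}:=\sup\Big\{\omega(z(0))\Big|\int_0^sq(t,z(t))\,dt\Big|\ :\ 0\le s\le\tau,\ \operatorname{Lip}z\le c_1\Big\},\qquad \omega(\xi):=\frac1{1+\xi^2}.
\end{equation}
This norm controls the transport cost (Lemma \ref{E1}). It is in turn controlled by the cost, with a small factor on short time intervals (Lemma \ref{E2}). The weight $\omega$ is needed because the mass coordinates of two $H^1$ data can drift apart at infinity.

\paragraph{3.} For uniqueness we must find characteristic coordinates for every conservative solution. As in \cite{BCZ}, characteristics are selected by the energy they carry. The separate balance laws for $R^2$ and $S^2$ are part of the definition in \cite{BCZ}. Here we derive them from the physical laws \eqref{laws}.

\section{The transport cost for waves with a prescribed source}

\subsection{Characteristic coordinates}

A \emph{labelling} of the data is an increasing Lipschitz bijection $y_0:\R\to\R$ with $y_0(0)=0$, $y_0'>0$ a.e., and
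\begin{equation}\label{label}
(1+R_0^2+S_0^2)(y_0)\,y_0'\le M,\qquad |\xi_2-\xi_1|\le M\big(1+|y_0(\xi_2)-y_0(\xi_1)|\big).
\end{equation}
After enlarging $M$, the inverse of $y\mapsto y+\int_0^y(R_0^2+S_0^2)$ is an example. Note that $\omega(y_0(\xi))\approx\omega(\xi)$.

We use the coordinates $(X,Y)$ of \cite{BZ}. Our unknowns are square roots of the densities, a device familiar from the Hunter--Saxton equation \cite{L}. Let $\Phi=(A,B)$, $\Psi=(G,H)$ and $W=BG+AH$. The system is
\begin{equation}\label{XY}
\begin{gathered}
\Phi_Y=-aW\Psi+(0,FAG^2),\qquad \Psi_X=-aW\Phi+(0,FGA^2),\\
(t,y,w)_X=(A^2,\,cA^2,\,AB),\qquad (t,y,w)_Y=(G^2,\,-cG^2,\,GH),
\end{gathered}
\end{equation}
where $F=f(w)-b(w)Q(t,y)$. At $(X,Y)=(\xi,-\xi)$ we prescribe
\begin{equation}\label{XYdata}
t=0,\quad y=y_0(\xi),\quad w=w_0,\quad \Phi=\sqrt{\frac{y_0'}{2c}}\,(1,R_0),\quad \Psi=\sqrt{\frac{y_0'}{2c}}\,(1,S_0),
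\end{equation}
with the data evaluated at $y_0(\xi)$. We denote these boundary values by $\Phi_0(X)$ and $\Psi_0(Y)$.

A closed subset $\Omega$ of $\{X+Y\ge0\}$ is a \emph{lower set} if, with each point $(X,Y)$, it contains the triangle $\{X'\le X,\ Y'\le Y,\ X'+Y'\ge0\}$. A solution on $\Omega$ consists of locally Lipschitz $t,y,w$ and locally bounded measurable $\Phi,\Psi$ that satisfy \eqref{XY} in integrated form on almost every vertical and horizontal line. Null sets of lines are ignored in suprema.

The equations for $\Phi$ and $\Psi$ give
\begin{equation}\label{id1}
(A^2)_Y=(G^2)_X,\qquad (AB)_Y=(GH)_X,\qquad (B^2)_Y-(H^2)_X=2FAG(BG-AH).
\end{equation}
Together with the equations for $w$, they also give
\begin{equation}\label{id2}
\begin{gathered}
(cA^2)_Y+(cG^2)_X=0,\qquad (cB^2)_Y+(cH^2)_X=2cFAGW,\\
(cAB)_Y=cFA^2G^2-ca(BG-AH)^2 .
\end{gathered}
\end{equation}

\begin{Lemma}\label{apriori}
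A solution on a lower set satisfies $t\le M(X+Y)/(2c_0)$. Where $t\le T$, it also satisfies
\[
X+Y+|y-y_0(X)|+|w|\lesssim1,\qquad |\Phi|\approx|\Phi_0(X)|\lesssim1,\qquad |\Psi|\approx|\Psi_0(Y)|\lesssim1 .
\]
\end{Lemma}

\begin{proof}
Integrating $t$ and $y$ along the two legs of the triangle below $(X,Y)$ gives
\[
2c_0t\le y_0(X)-y_0(-Y)\le2c_1t,\qquad |y-y_0(X)|\le c_1t .
\]
With \eqref{label}, this proves the bounds on $t$, $X+Y$ and $y$. Let $m=\sup|F|$. By \eqref{id2},
\[
\big(e^{-mt}c|\Phi|^2\big)_Y+\big(e^{-mt}c|\Psi|^2\big)_X\le0 .
\]
Integration over the triangle bounds $\int|\Phi|^2dX+\int|\Psi|^2dY$ on its legs. This bounds $w$. Since $|\Phi_Y|\lesssim|\Psi|^2|\Phi|$ and $|\Psi_X|\lesssim|\Phi|^2|\Psi|$, Gronwall's inequality gives the rest.
\end{proof}

\subsection{Stability with respect to the source}

Consider two solutions of \eqref{XY}--\eqref{XYdata}, with possibly different data, labellings and sources. The second carries a tilde. We write $\delta$ for differences at the same labels $(X,Y)$, and $\Delta$ for differences at the same point $(t,y)$. For a function of one variable, let
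\[
\|q\|_\omega:=\sup_{\xi\in\R}\ \omega(\xi)\,\|q\|_{L^2(\xi-1,\xi+1)} .
\]

\begin{Definition}
The {\bf transport cost} on a lower set $\Omega$ is
\[
\D(\Omega):=\sup_\Omega\ \omega(X)\big(|\delta t|+|\delta y|+|\delta w|\big)+\Big\|\sup_Y|\delta\Phi|\Big\|_\omega+\Big\|\sup_X|\delta\Psi|\Big\|_\omega ,
\]
where the inner suprema are taken over the sections of $\Omega$. We write $\D_0$ for the cost on the line $X+Y=0$.
\end{Definition}

\begin{Lemma}\label{E1}
If $t,\tilde t\le\tau\le T$ on $\Omega$, then $\D(\Omega)\lesssim\D_0+\|\Delta Q\|_{*,\tau}$. The same bound holds for
\[
\Gamma(r):=\sup_{\Omega\cap\{X+Y\le r\}}\omega(X)\big(|\delta\Phi-\delta\Phi_0|+|\delta\Psi-\delta\Psi_0|+|\delta t|+|\delta y|+|\delta w|\big),\qquad r\ge0.
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{apriori}, $\Gamma$ is finite, and the triangles in $\Omega$ have bounded size. On each triangle, $\omega(X)$ and $\omega(Y)$ are comparable to one constant. Fix a point with $X+Y\le r$. The equations for $t,y,w$ give
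\begin{equation}\label{e11}
\omega(X)\big(|\delta t|+|\delta y|+|\delta w|\big)\lesssim\D_0+\int_0^r\Gamma .
\end{equation}
The same bound applies to all terms in the integral equations for $\delta\Phi-\delta\Phi_0$ and $\delta\Psi-\delta\Psi_0$ that do not contain $Q$.

On the vertical line with label $X$, the position $y$ is a function $y^-(t,X)$ of $t$, with Lipschitz constant at most $c_1$. Put
\[
Z(X,Y):=\int_{-X}^YQG^2\,dY'=\int_0^{t(X,Y)}Q\big(s,y^-(s,X)\big)\,ds .
\]
Let $\vartheta=\sup_{Y'\le Y}(|\delta t|+|\delta y|)(X,Y')$. Every $s\le\min(t,\tilde t)(X,Y)$ equals $t(X,Y')$ for some $Y'\le Y$. Hence $|y^-(s,X)-\tilde y^-(s,X)|\lesssim\vartheta$. Both sources are bounded and Lipschitz in $y$, so
\begin{equation}\label{e12}
|\delta Z(X,Y)|\lesssim\vartheta+\|\Delta Q\|_{*,\tau}/\omega(X).
\end{equation}
The term containing $Q$ in the equation for $B$ is $-\int bAZ_Y\,dY'$. Up to sign, its difference is
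\[
\int\delta(bA)\,Z_Y\,dY'+\int\tilde b\tilde A\,(\delta Z)_Y\,dY' .
\]
The first integral is bounded as in \eqref{e11}. In the second we integrate by parts. Since $\tilde b\tilde A$ is Lipschitz in $Y$, it is at most $C\sup_{Y'\le Y}|\delta Z|$. We estimate this by \eqref{e12}, and $\vartheta$ by \eqref{e11}. The equation for $H$ is treated symmetrically. Altogether,
\[
\Gamma(r)\lesssim\D_0+\|\Delta Q\|_{*,\tau}+\int_0^r\Gamma .
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Existence and uniqueness}

The following representation is proved in Appendix \ref{app}.

\begin{Lemma}\label{rep}
Let $w$ be a conservative wave on $[0,T]$ with source $Q\in\mathcal B_M$, and let $y_0$ be a labelling of its data. There are Lipschitz families of characteristics, monotone in the label, with
\[
y^\pm_t=\pm c\big(w(t,y^\pm)\big),\qquad y^-(0,X)=y_0(X),\qquad y^+(0,Y)=y_0(-Y).
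\]
There are also bounded functions $\Phi(t,X)$ and $\Psi(t,Y)$, continuous in $t$, such that almost everywhere
\begin{equation}\label{dens}
(1,R,R^2)\,y^-_X=2c\,(A^2,AB,B^2),\qquad (1,S,S^2)\,y^+_Y=-2c\,(G^2,GH,H^2).
\end{equation}
The values of $t,y,w,\Phi,\Psi$ at the crossing of $y^-(\cdot,X)$ and $y^+(\cdot,Y)$ solve \eqref{XY}--\eqref{XYdata} on the lower set of pairs $(X,Y)$ that cross by time $T$.
\end{Lemma}

\begin{Proposition}\label{forced}
For each $Q\in\mathcal B_M$ there is exactly one conservative wave with data $(w_0,w_1)$. For a.e.\ $t$ it satisfies
\begin{equation}\label{en}
\|w(t)\|_{H^1}^2+\|w_t(t)\|_{L^2}^2\le C_0e^{C_0t}\big(\|w_0\|_{H^1}^2+\|w_1\|_{L^2}^2+tM^2\big).
\end{equation}
In its characteristic coordinates,
\begin{equation}\label{area}
dy\,dt=2cA^2G^2\,dX\,dY,\qquad\text{and}\qquad A=G=0\ \text{ a.e.\ on }\{AG=0\}.
\end{equation}
\end{Proposition}

\begin{proof}
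\textbf{Step 1.} We solve \eqref{XY}--\eqref{XYdata} on $\{X+Y\ge0\}$. First let $Q$ be smooth with bounded derivatives. Integrate $\Phi,t,y,w$ vertically and $\Psi$ horizontally. The contraction principle in $L^\infty$ solves these integral equations on a thin strip. The data satisfy $(t,y,w)_\xi=(A^2-G^2,\,cA^2+cG^2,\,AB-GH)$. So integration of \eqref{id1} over triangles gives the equations for $t_X$ and $w_X$. The first identity in \eqref{id2} then gives the equation for $y_X$. Lemma \ref{apriori}, with $T$ large, bounds the solution on every strip $X+Y\le r$. Hence it extends to the half-plane.

For general $Q$, let $Q_n$ be its mollification in $(t,y)$ at scale $1/n$. A change of the variable $t$ in \eqref{star} shows that $\|Q_n-Q\|_{*,\tau}=O(1/n)$ for each $\tau$. By the bound on $\Gamma$ in Lemma \ref{E1}, the solutions converge locally uniformly. By \eqref{e12}, the functions $Z_n$ converge to the function $Z$ formed from $Q$ and the limit. Thus $Q_nG_n^2=\partial_YZ_n$ converges weakly-$*$ to $QG^2$ on vertical lines. The same argument applies on horizontal lines. So the limit solves \eqref{XY}.

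\textbf{Step 2.} We return to the variables $(t,y)$, as in \cite{BZ}. By Lemma \ref{apriori}, the map $(X,Y)\mapsto(t,y)$ is proper, and $t$ takes every value in $[0,\infty)$ on each vertical line. Take two points with the same $t$ and with $X_1\le X_2$, and join them through the corner $(X_2,Y_1)$. If $Y_1\le Y_2$, then $t$ is constant on this path, and so are $y$ and $w$. Otherwise the two segments satisfy
\[
\int A^2dX=\int G^2dY,\qquad y_2-y_1=\int cA^2dX+\int cG^2dY .
\]
Hence, locally, $0\le y_2-y_1\lesssim X_2-X_1$ and $|w_2-w_1|\lesssim|y_2-y_1|^{1/2}$. It follows that the map is onto $\{t\ge0\}$, and that $w$ is a continuous function of $(t,y)$.

If two distinct points have the same image, the map is constant on the path joining them. So it is injective where its differential is invertible. The area formula gives the first part of \eqref{area}. Almost everywhere on $\{A=0\}$ we have $0=A_Y=-aBG^2$, with $a\ne0$ and $|B|=|\Phi|>0$. This and the symmetric argument give the second part.

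Define $R=B/A$ and $S=H/G$. For a test function $\varphi(t,y)$ we have $\varphi_X=A^2(\varphi_t+c\varphi_y)$ and $\varphi_Y=G^2(\varphi_t-c\varphi_y)$. If $\varphi$ is supported in $t>0$, then \eqref{id1} and \eqref{id2} give
\begin{align*}
\iint w\varphi_y\,dy\,dt&=\iint w(G^2\varphi_X-A^2\varphi_Y)\,dX\,dY=-\iint\frac{R-S}{2c}\,\varphi\,dy\,dt,\\
\iint w\varphi_t\,dy\,dt&=\iint wc(G^2\varphi_X+A^2\varphi_Y)\,dX\,dY=-\iint\frac{R+S}2\,\varphi\,dy\,dt .
\end{align*}
Thus $R=w_t+cw_y$ and $S=w_t-cw_y$. For any test function, \eqref{area} also gives
\begin{align*}
\iint R(\varphi_t-c\varphi_y)\,dy\,dt&=\iint2cAB\,\varphi_Y\,dX\,dY,\\
\iint(e\varphi_t-c^2j\varphi_y)\,dy\,dt&=\frac12\iint c(B^2\varphi_Y+H^2\varphi_X)\,dX\,dY,\\
\iint(j\varphi_t-e\varphi_y)\,dy\,dt&=\frac12\iint(B^2\varphi_Y-H^2\varphi_X)\,dX\,dY .
\end{align*}
Integrate by parts and use \eqref{XYdata}--\eqref{id2}. The first line yields $R_t-(cR)_y=F-a(R-S)^2$, which is \eqref{wave}. The other two yield \eqref{ej}. The boundary terms are the required initial values.

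\textbf{Step 3.} By Lemma \ref{apriori}, the integrals of $w^2+e$ over $[0,T]\times[\xi,\xi+1]$ are bounded uniformly in $\xi$. So we may test the energy law with $\psi=\exp(-\eta|y|)$, where $0<\eta\le1$. Since $|F|\le C_0(|w|+|Q|)$, we obtain
\[
\frac d{dt}\int\psi\,(w^2+e)\,dy\le C_0\int\psi\,(w^2+e)\,dy+C_0M^2 .
\]
Gronwall's inequality and the limit $\eta\to0$ give \eqref{en}. Hence $w$ is a conservative wave.

Any conservative wave with the same data and source has a representation as in Lemma \ref{rep}, whose crossing points cover $[0,T]\times\R$. By Lemma \ref{E1}, with $T$ enlarged if necessary, this representation agrees with the solution of Step 1. This proves uniqueness.
\end{proof}

\section{Estimate of the nonlocal pressure}

Let $w,\tilde w$ be conservative waves with sources in $\mathcal B_M$, represented as in Lemma \ref{rep}. Let $\Omega_\tau$ be the set of labels whose characteristics cross by time $\tau$ in both solutions. Put $\D_\tau=\D(\Omega_\tau)$. This is finite and nondecreasing in $\tau$, and at $\tau=0$ it agrees with $\D_0$.

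\subsection{Comparison at a fixed time}

\begin{Lemma}\label{fixed}
Let $k$ be a smooth function, let $I=[\bar y-1,\bar y+1]$, and put $r=\D_s/\omega(\bar y)$. For a.e.\ $s\in[0,T]$ there is a function $\zeta$ with $\|\zeta\|_{L^2(I)}\lesssim r$ such that
\begin{equation}\label{f1}
\Big|\int_{y_1}^{y_2}\Delta\big(k(w)R\big)(s,y)\,dy\Big|+\Big|\int_{y_1}^{y_2}\Delta\big(k(w)S\big)(s,y)\,dy\Big|\le\zeta(y_1)+\zeta(y_2),\qquad y_1,y_2\in I .
\end{equation}
The constant may depend on $k$. Moreover,
\begin{equation}\label{f2}
\|\Delta w(s)\|_\omega\lesssim\D_s .
\end{equation}
\end{Lemma}

\begin{proof}
We treat $R$; the argument for $S$ is symmetric. The labels $X$ with $y^-(s,X)\in I$ form an interval $J$ of bounded length, on which $\omega(X)\approx\omega(\bar y)$. For $X\in J$, let $Y(X)$ be the first value at which $\max(t,\tilde t)=s$. At this point both times lie in $[s-Cr,s]$. Therefore
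\begin{equation}\label{f3}
|y^-(s,X)-\tilde y^-(s,X)|\lesssim r .
\end{equation}
By \eqref{dens}, the density of $k(w)R\,dy$ with respect to $dX$ is $n=2ck(w)AB$. By \eqref{id2},
\[
|n_Y|\lesssim A^2G^2+B^2G^2+A^2H^2 .
\]
By \eqref{area}, this means $|n_Y|\,dX\,dY\lesssim(1+R^2+S^2)\,dy\,dt$. So \eqref{en} shows that the integral of $|n_Y|$ over $\{X\in J,\ s-Cr\le t\le s\}$ is $O(r)$. The same holds for the second solution. Hence, viewing $n$ and $\tilde n$ as functions of time and label,
\[
\int_J|n(s,X)-\tilde n(s,X)|\,dX\le\int_J|\delta n(X,Y(X))|\,dX+Cr\lesssim r .
\]
Choose $X_i\in J$ with $y^-(s,X_i)=y_i$. The last bound and \eqref{f3} give \eqref{f1}, with
\[
\zeta(y)=Cr+C\int_{|y'-y|\le Cr}\big(|\tilde R|+|\tilde S|\big)(s,y')\,dy' .
\]
Young's inequality gives $\|\zeta\|_{L^2(I)}\lesssim r$.

To prove \eqref{f2}, let $\varphi\in C_c^\infty(I)$ be a translate of a fixed function with integral one. Since $w_y=(R-S)/(2c)$, \eqref{f1} gives $\|\Delta w-\int\varphi\Delta w\|_{L^2(I)}\lesssim r$. Since $w_t=(R+S)/2$, \eqref{f1} and an integration by parts give $|\frac d{dt}\int\varphi\Delta w\,dy|\lesssim r$ for a.e.\ $t\le s$. Finally, the definition of $\D_0$ gives
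\[
|\Delta w(0,y)|\le Cr+\int_{|y'-y|\le Cr}|\tilde w_0'|\,dy',\qquad y\in I,
\]
so $\|\Delta w(0)\|_{L^2(I)}\lesssim r$. These three bounds imply \eqref{f2}.
\end{proof}

\subsection{The pressure along curves}

The next lemma is the key estimate of the paper.

\begin{Lemma}\label{E2}
For $0<\tau\le T$ and $0<\ell\le\min(1,\tau)$,
\[
\|\cQ[w]-\cQ[\tilde w]\|_{*,\tau}\lesssim\Theta:=\sqrt\ell\,\D_\tau+\frac{\D_{\tau-\ell}}{\sqrt\ell}.
\]
\end{Lemma}

\begin{proof}
\textbf{Step 1.} Put $\lambda=|A|+|\tilde A|+|G|+|\tilde G|$ and $d=|\delta\Phi|+|\delta\Psi|+|\delta w|$. We claim that, with integration restricted to $\Omega_\tau$,
\begin{equation}\label{s1}
\int\big(|G|+|\tilde G|\big)\big(|\delta\Psi|+|\delta w|\big)\,dY\lesssim\frac\Theta{\omega(X)},\qquad
\iint_{|X-\xi|\le1}\lambda d\,dX\,dY\lesssim\frac\Theta{\omega(\xi)} .
\end{equation}
Write $\omega$ for the local value of the weight. The part of either integral over $\Omega_{\tau-\ell}$ is $O(\D_{\tau-\ell}/\omega)$.

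Where a vertical or horizontal line leaves $\Omega_{\tau-\ell}$, one of $t,\tilde t$ equals $\tau-\ell$. The other is at least $\tau-\ell-C\D_{\tau-\ell}/\omega$. Recall that $t_Y=G^2$ and $t_X=A^2$. So on the sections of $\Omega_\tau\setminus\Omega_{\tau-\ell}$, both $\int(G^2+\tilde G^2)\,dY$ and $\int(A^2+\tilde A^2)\,dX$ are $O(\ell+\D_{\tau-\ell}/\omega)$. The differences in \eqref{s1} are bounded, and their $L^2$ norms are $O(\D_\tau/\omega)$. By the Cauchy--Schwarz inequality, the remaining part of either integral is at most
\[
C\sqrt{\ell+\frac{\D_{\tau-\ell}}\omega}\ \min\Big(1,\frac{\D_\tau}\omega\Big)
\le C\Big(\sqrt\ell+\frac{\D_{\tau-\ell}}{\omega\sqrt\ell}\Big)\min\Big(1,\frac{\D_\tau}\omega\Big)\le\frac{C\Theta}\omega .
\]
This proves \eqref{s1}. Since $\D_0\le\Theta$, the equations for $t_Y$ and $y_Y$ now give
\begin{equation}\label{s2}
|\delta t|+|\delta y|\lesssim\Theta/\omega(X)\qquad\text{on }\Omega_\tau .
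\end{equation}

\textbf{Step 2.} Fix $s\le\tau$ and a curve $z$ as in \eqref{star}. Set
\[
\phi(t,y)=K_{w(t)}(z(t),y),\qquad \Lambda(y)=\exp\big(-b_0|y-z(0)|/2\big).
\]
By \eqref{K}, $|\phi|+|\nabla\phi|\lesssim\Lambda$. Considering separately $|y-\tilde y|\le1$ and $|y-\tilde y|>1$, we find
\begin{equation}\label{s3}
|\phi(t,y)-\phi(\tilde t,\tilde y)|\lesssim\big(|t-\tilde t|+|y-\tilde y|\big)\big(\Lambda(y)+\Lambda(\tilde y)\big).
\end{equation}
Subtracting the two elliptic equations gives
\begin{equation}\label{s4}
\int_0^s\big(\cQ[w]-\cQ[\tilde w]\big)(t,z(t))\,dt
=\int_0^s\!\!\int\phi\,\big(\Delta(bf)-\cQ[\tilde w]\,\Delta(b^2)\big)\,dy\,dt+\int_0^s\!\!\int\phi\,\Delta N\,dy\,dt .
\end{equation}
By \eqref{Qb} and \eqref{f2}, the first term on the right is bounded by
\[
\frac C{\omega(z(0))}\int_0^\tau\D_t\,dt\lesssim\frac\Theta{\omega(z(0))}.
\]

\textbf{Step 3.} By \eqref{area}, $N\,dy\,dt=\mathcal N\,dX\,dY$, where $\mathcal N$ is a quadratic form in $(BG,AH)$ whose coefficients are smooth functions of $w$. In particular, $|\mathcal N|\lesssim1$ and $|\delta\mathcal N|\lesssim\lambda d$. The last term in \eqref{s4} equals
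\[
\iint_{t\le s}\phi(t,y)\,\mathcal N\,dX\,dY-\iint_{\tilde t\le s}\phi(\tilde t,\tilde y)\,\tilde{\mathcal N}\,dX\,dY .
\]
Divide the plane into the strips $\xi\le X<\xi+1$, $\xi\in\mathbb Z$, and put $\Lambda_\xi=\Lambda(y_0(\xi))+\Lambda(\tilde y_0(\xi))$. By \eqref{s1}--\eqref{s3}, the part of $\Omega_s$ in one strip contributes $O(\Lambda_\xi\Theta/\omega(\xi))$.

Now consider a point of this strip outside $\Omega_s$ at which $t\le s$. Below it on the same vertical line there is a point of $\Omega_s$ with $\tilde t=s$. By \eqref{s2} and the monotonicity of $t$, the original point satisfies $t\ge s-C\Theta/\omega(\xi)$. Since $\|N(t)\|_{L^1}\lesssim1$, these points also contribute $O(\Lambda_\xi\Theta/\omega(\xi))$. The same holds with the two solutions exchanged.

By \eqref{label}, each unit interval contains a bounded number of the points $y_0(\xi)$ and $\tilde y_0(\xi)$, and the weights of these points are comparable to $\omega(\xi)$. Hence $\sum_\xi\Lambda_\xi/\omega(\xi)\lesssim1/\omega(z(0))$. Summing over the strips completes the proof.
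\end{proof}

\section{Proof of the main theorems}

\subsection{Lipschitz estimate for the transport cost}

\begin{Theorem}\label{cost}
Let $w,\tilde w$ be conservative waves on $[0,T]$ with sources $Q=\cQ[w]$ and $\tilde Q=\cQ[\tilde w]$ in $\mathcal B_M$. For any labellings that satisfy \eqref{label},
\[
\D_T+\|\Delta Q\|_{*,T}\lesssim\D_0 .
\]
\end{Theorem}

\begin{proof}
Lemmas \ref{E1} and \ref{E2} give
\[
\D_\tau\le C\big(\D_0+\sqrt\ell\,\D_\tau+\ell^{-1/2}\D_{\tau-\ell}\big).
\]
Fix $\ell_0\le1$ with $C\sqrt{\ell_0}\le\frac12$. Suppose first that $T\ge\ell_0$, and choose $\ell=T/n\in[\ell_0/2,\ell_0]$ with $n$ an integer. Then $\D_{i\ell}\lesssim\D_{(i-1)\ell}$ for $i=1,\dots,n$, so $\D_T\lesssim\D_0$. Lemma \ref{E2} then bounds $\Delta Q$.

If $T<\ell_0$, extend both sources by zero, and extend both waves to $[0,\ell_0]$ by Proposition \ref{forced}. The two lemmas give
\[
\D_{\ell_0}\lesssim\D_0+\|\Delta Q\|_{*,T},\qquad \|\Delta Q\|_{*,T}\lesssim\sqrt{\ell_0}\,\D_{\ell_0}+\ell_0^{-1/2}\D_0,
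\]
and the same absorption applies.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main1}]
Consider two conservative solutions with the same data on a common time interval. Modify the coefficients only outside the range of both solutions. By Lemma \ref{equiv} and \eqref{Qb}, Theorem \ref{cost} applies for some $M$. With a common labelling we have $\D_0=0$. Hence $w=\tilde w$ and $Q=\tilde Q$, and the solutions coincide.

For existence, modify the coefficients only outside a compact neighbourhood of the range of $w_0$, and fix a labelling. For $Q\in\mathcal B_M$, let $w^Q$ be the wave given by Proposition \ref{forced}. By \eqref{Qb} and \eqref{en}, we can choose $M$, depending only on the coefficients and the norm of the data, so that
\[
Q\longmapsto\cQ[w^Q]
\]
maps $\mathcal B_M$ into itself whenever $T\le\min(1,M^{-2})$. Apply Lemmas \ref{E1} and \ref{E2} with $\D_0=0$ and $\ell=\tau=T$. They give
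\[
\|\cQ[w^Q]-\cQ[w^{\tilde Q}]\|_{*,T}\le C\sqrt T\,\|Q-\tilde Q\|_{*,T}.
\]

Constant curves show that $\|\cdot\|_{*,T}$ separates points of $\mathcal B_M$. This set is weakly compact in $L^2(0,T;H^1)$, and the norm is weakly lower semicontinuous, being a supremum of continuous seminorms. So a Cauchy sequence converges in this norm to any of its weak limit points, and $\mathcal B_M$ is complete. For small $T$ we therefore obtain a fixed point.

By \eqref{en} and interpolation, $\|w(t)-w_0\|_{L^\infty}\lesssim\sqrt t$. After decreasing $T$, the solution stays where the coefficients are unchanged. Lemma \ref{equiv} now gives a conservative solution. Its lifespan is bounded below in terms of $E_0$, $\inf h_0$ and $\sup h_0$.

The energy flux belongs to $L^\infty(0,T;L^1)$, so (ii) follows by testing with cutoffs. For a.e.\ $t_1$, the weak formulations hold on $[0,t_1]$ with the terminal densities computed from $(h,u)(t_1)$. At such a time we may restart, and the concatenation is again a conservative solution. If $T_*$ is finite and $h$ stays in a compact subset of $(0,\infty)$, restarting close to $T_*$ extends the solution beyond $T_*$. This proves (iii), and with uniqueness it proves (i).

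Finally, for a.e.\ $t$ and every $x$,
\[
E_0\ge\int_\R\sqrt{2U\kappa}\,|h_x|\,dx\ge2\,\Big|\int_{\bar h}^{h(t,x)}\sqrt{2U\kappa}\,dh\Big| .
\]
By continuity, the resulting bound on $h$ holds for all $t$. Together with (iii), this proves (iv).
\end{proof}

\subsection{Comparison with Sobolev norms}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $q_0=(h_0-\tilde h_0,u_0-\tilde u_0)$ and
\[
d_0^2=\int\omega(x)\big(|q_0|^2+|q_0'|^2\big)\,dx .
\]
Let $x_0(\xi)$ be the inverse of $x\mapsto x+\int_0^x(h_0'^2+u_0'^2+\tilde h_0'^2+\tilde u_0'^2)$. We use the labellings
\[
y_0(\xi)=\int_0^{x_0(\xi)}h_0\,dx,\qquad \tilde y_0(\xi)=\int_0^{x_0(\xi)}\tilde h_0\,dx .
\]
By energy conservation and \eqref{Qb}, the constant $M$ can be chosen in terms of $E$ and $L$.

We first bound $\D_0$. The Cauchy--Schwarz inequality gives $|\delta y_0(\xi)|\lesssim(1+|\xi|)^{3/2}d_0$. The Sobolev inequality gives $|\delta w(\xi,-\xi)|\lesssim(1+|\xi|)\,d_0$. By \eqref{RS} and \eqref{XYdata}, each component of $\Phi_0$ and $\Psi_0$ has the form
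\[
\sqrt{x_0'}\,\big(k_0(h_0)+k_1(h_0)u_0'+k_2(h_0)h_0'\big)\circ x_0
\]
with smooth $k_i$. Changing variables from $\xi$ to $x$, we get $\|\delta\Phi_0\|_\omega+\|\delta\Psi_0\|_\omega\lesssim d_0$. Thus $\D_0\lesssim d_0$. Theorem \ref{cost} and \eqref{f2} then give
\begin{equation}\label{c1}
\D_T+\|\Delta Q\|_{*,T}+\sup_{t\le T}\|\Delta w(t)\|_\omega\lesssim d_0 .
\end{equation}

Next we estimate the velocity and the particle paths $\chi$. Fix an interval $I$ centred at $0$, of bounded length, such that $\chi(t,I)\supset[-1,1]$ for all $t\le T$. For any $q\in H^1(\R)$, Young's inequality gives
\begin{equation}\label{c2}
\|q\circ\chi(t)-q\circ\tilde\chi(t)\|_{L^2(I)}\lesssim\|q'\|_{L^2}\,\|\Delta\chi(t)\|_{L^\infty(I)} .
\end{equation}
We have $\chi_y=v$ and $\Delta\chi(0,0)=0$. So \eqref{c1} gives $\|\Delta\chi(0)\|_{L^\infty(I)}\lesssim d_0$, and \eqref{c2} gives $\|\Delta u(0)\|_{L^2(I)}\lesssim d_0$.

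Fix $\varphi\in C_c^\infty(I)$ with integral one. By \eqref{psys},
\[
\int\varphi\,\Delta u(t)\,dy=\int\varphi\,\Delta u(0)\,dy+\int\varphi'(y)\int_0^t\big(\Delta Q-\Delta\Pi\big)(s,y)\,ds\,dy .
\]
This is $O(d_0)$ by \eqref{c1}, using constant curves in \eqref{star}. Since $u_y=b(R+S)/2$, the estimate \eqref{f1} on finitely many overlapping intervals bounds $\Delta u-\int\varphi\Delta u$ in $L^2(I)$. Hence $\|\Delta u(t)\|_{L^2(I)}\lesssim d_0$, first for a.e.\ $t$ and then for all $t$ by continuity. The equations $\chi_t=u$ and $\chi_y=v$ now give $\|\Delta\chi(t)\|_{H^1(I)}\lesssim d_0$.

Using \eqref{c2} once more, we return to Eulerian variables:
\[
\int_{-1}^1\big(|h-\tilde h|^2+|u-\tilde u|^2\big)(t,x)\,dx\lesssim\int\omega(x)\big(|q_0|^2+|q_0'|^2\big)\,dx .
\]
The problem is translation invariant, so this holds with the origin moved to any $\bar x\in\R$. Since $\omega$ is integrable, integration in $\bar x$ proves \eqref{lip}.

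Now let a sequence of data converge in $H^1$. By \eqref{lip} and the energy bound, at each time the solutions converge in $L^2\cap L^\infty$ and weakly in $H^1$. For a.e.\ $t$ their energies converge to the energy of the limit. At such times the pairs $(\sqrt\mu\,u_x,\sqrt\kappa\,h_x)$ converge weakly in $L^2$ and their norms converge. So they converge strongly, which is the last assertion.
\end{proof}

\appendix
\section{The proof of Lemma \ref{rep}}\label{app}

A subscript $\ep$ denotes convolution in $y$ with a standard nonnegative mollifier supported in $[-\ep,\ep]$, and $\ep$ runs through a sequence tending to zero. Constants in this appendix may depend on the given solution. Put
\[
\nu_\ep(t)=\sup_y\int_{y-\ep}^{y+\ep}(R^2+S^2)\,dy' .
\]
These functions are uniformly bounded and tend to zero for a.e.\ $t$. For a.e.\ $t$,
\begin{equation}\label{a0}
\operatorname*{osc}_{[y-\ep,y+\ep]}w\lesssim(\ep\nu_\ep)^{1/2},\qquad (|R|+|S|)_\ep\lesssim(\nu_\ep/\ep)^{1/2},\qquad e_\ep\lesssim\nu_\ep/\ep .
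\end{equation}
We use these bounds to control commutators, in the spirit of \cite{DL}.

\paragraph{Step 1. The interaction estimate.} The interaction potential
\[
\mathcal I(t)=\int j_\ep(t,y)\int_{-\infty}^ye_\ep(t,y')\,dy'\,dy
\]
is bounded uniformly in $\ep$. The sources in \eqref{ej} belong to $L^\infty(0,T;L^1)$, so
\[
\mathcal I'=-\int\big(e_\ep^2-j_\ep\,(c^2j)_\ep\big)\,dy+O(1).
\]
We have $e_\ep^2-(cj)_\ep^2=\frac14(R^2)_\ep(S^2)_\ep$. The difference $j_\ep(c^2j)_\ep-(cj)_\ep^2$ is the average of
\[
\tfrac12\big(c(w(y'))-c(w(y''))\big)^2j(y')j(y'')
\]
against the product of the two mollifiers. By \eqref{a0}, it is $O(\nu_\ep^2e_\ep)$. Hence
\begin{equation}\label{a1}
\int_0^T\!\!\int(R^2)_\ep(S^2)_\ep\,dy\,dt\lesssim1 .
\end{equation}
By Fatou's lemma, $RS\in L^2([0,T]\times\R)$.

\paragraph{Step 2. The balance laws.} Let $\hat c=c(w_\ep)$. By \eqref{ej},
\[
(e_\ep\pm\hat cj_\ep)_t-\big((c^2j)_\ep\pm\hat ce_\ep\big)_y
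=(Fw_t)_\ep\pm\hat c\,(Fw_y)_\ep\pm c'(w_\ep)\big[(w_t)_\ep j_\ep-(w_y)_\ep e_\ep\big].
\]
Replace $c$ by $\hat c$ inside the convolutions in the bracket. By \eqref{a0}, the bracket equals
\[
\frac1{4\hat c}\big(S_\ep(R^2)_\ep-R_\ep(S^2)_\ep\big)+O(\nu_\ep e_\ep).
\]
The error tends to zero in $L^1$. Moreover,
\[
|S_\ep|(R^2)_\ep\le\big((R^2)_\ep(S^2)_\ep\big)^{1/2}\big((R^2)_\ep\big)^{1/2}.
\]
The first factor is bounded in $L^2$ by \eqref{a1}, and the second converges in $L^2$. So Vitali's theorem gives $S_\ep(R^2)_\ep\to SR^2$ in $L^1$. The other term is treated in the same way. In the limit we obtain, with the correct initial values,
\begin{equation}\label{a2}
(R^2)_t-(cR^2)_y=2aRS(R-S)+2FR,\qquad (S^2)_t+(cS^2)_y=2aRS(S-R)+2FS .
\end{equation}
Both sources lie in $L^1$. The chain rule and \eqref{wave} also give
\begin{equation}\label{a3}
\partial_t1-\partial_yc=-2a(R-S),\qquad R_t-(cR)_y=F-a(R-S)^2 .
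\end{equation}
Let $z(t)$ be a nonincreasing Lipschitz curve. Integrating the mollified law for $S^2$ over $\{y<z(t)\}$ gives, uniformly in $z$ and $\ep$,
\begin{equation}\label{a4}
\int_0^T(S^2)_\ep(t,z(t))\,dt\lesssim1 .
\end{equation}

\paragraph{Step 3. Selection of characteristics.} Put $\rho=1+R^2$ and $\sigma=1+S^2$. Then $\rho_t-(c\rho)_y=\mathfrak s$, where $\mathfrak s\in L^1_{\rm loc}$ and $|\mathfrak s|\le C_1\rho\sigma$. We use the regularized speed $c^\ep=(c\rho)_\ep/\rho_\ep$, which is standard for continuity equations \cite[Chapter 8]{AGS}. Let $y^\ep(t,z)$ solve
\[
\partial_ty^\ep=-c^\ep(t,y^\ep),\qquad y^\ep(0,z)=z .
\]

Write $\mathfrak s_\ep=\theta^\ep\rho_\ep+r^\ep$, where $\theta^\ep$ is the truncation of $\mathfrak s_\ep/\rho_\ep$ to $[-2C_1\sigma_\ep,2C_1\sigma_\ep]$. Then $r^\ep\to0$ a.e.\ and $|r^\ep|\le|\mathfrak s_\ep|$. Hence $r^\ep\to0$ in $L^1_{\rm loc}$. The function $J=\rho_\ep(t,y^\ep)\,\partial_zy^\ep$ satisfies
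\[
J_t=\theta^\ep J+r^\ep\,\partial_zy^\ep .
\]
By \eqref{a4}, $\int|\theta^\ep|\,dt\lesssim1$ along every trajectory. Solve this linear equation and integrate in $z$. For fixed $z_1<z_2$ we obtain, uniformly in $t$,
\begin{equation}\label{a5}
C^{-1}\int_{z_1}^{z_2}\rho(0,z)\,dz-o(1)\le\int_{y^\ep(t,z_1)}^{y^\ep(t,z_2)}\rho_\ep\,dy\le C\int_{z_1}^{z_2}\rho(0,z)\,dz+o(1).
\end{equation}
The maps $y^\ep$ are monotone in $z$ and uniformly Lipschitz in $t$. Since $\rho_\ep\ge1$, \eqref{a5} shows that a subsequence converges locally uniformly. Since $c^\ep\to c(w)$ uniformly, the limit consists of backward characteristics.

Evaluate the limit at $z=y_0(X)$, and call it $y^-(t,X)$. By \eqref{a5} and \eqref{label}, it is Lipschitz, and
\begin{equation}\label{a6}
\rho(t,y^-)\,y^-_X\approx\rho(0,y_0)\,y_0'>0\qquad\text{a.e.}
\end{equation}
In particular, null sets in $(t,y)$ pull back to null sets in $(t,X)$.

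\paragraph{Step 4. Equations along characteristics.} Let $q$ be one of $1,R,\rho$, and let $\mathfrak s^q$ be its source in \eqref{a2}--\eqref{a3}. Then
\[
\frac d{dt}\int_{y^\ep(t,z_1)}^{y^\ep(t,z_2)}q_\ep\,dy=\int_{y^\ep(t,z_1)}^{y^\ep(t,z_2)}(\mathfrak s^q)_\ep\,dy+\Big[(cq)_\ep-c^\ep q_\ep\Big]_{y^\ep(t,z_1)}^{y^\ep(t,z_2)} .
\]
The bracket is zero for $q=\rho$. By \eqref{a0}, it is $O(\sqrt\ep)$ for $q=1$ and $O(\nu_\ep)$ for $q=R$. Integrate in time, let $\ep\to0$, and change variables to $X$. The endpoints are arbitrary. So for a.e.\ $X$, the vector $(n_0,n_1,n_2)=(1,R,R^2)\,y^-_X$ agrees for a.e.\ $t$ with an absolutely continuous solution of
\begin{equation}\label{a7}
\begin{gathered}
\dot n_0=-2a(n_1-Sn_0),\qquad \dot n_1=Fn_0-a(n_2-2Sn_1+S^2n_0),\\
\dot n_2=2aS(n_2-Sn_1)+2Fn_1,
\end{gathered}
\end{equation}
whose initial value is $(1,R_0,R_0^2)\,y_0'$.

For a.e.\ $X$, we have $S_\ep\to S$ at a.e.\ time along the characteristic. By \eqref{a4}, $S_\ep$ is bounded in $L^2(dt)$ there. So $S\in L^2(dt)$, and the convergence holds in $L^1(dt)$. By \eqref{a0}, $\frac d{dt}w_\ep(t,y^-)=S_\ep+O(\nu_\ep)$. Hence $\frac d{dt}w(t,y^-)=S$.

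Define $\Phi(t,X)$ by the linear system with integrable coefficients
\begin{equation}\label{a8}
\dot A=-a(B+AS),\qquad \dot B=-aS(B+AS)+FA,\qquad \Phi(0,X)=\Phi_0(X).
\end{equation}
Since $\dot c=4acS$, the vector $2c(A^2,AB,B^2)$ solves \eqref{a7} with the same initial value. Uniqueness for this linear system proves the first identity in \eqref{dens}. By \eqref{a6}, $\Phi$ is bounded, and $A\ne0$, $B=RA$ for a.e.\ $(t,X)$. The forward family is constructed in the same way.

\paragraph{Step 5. Passage to the $(X,Y)$ plane.} By \eqref{dens} and continuity in $t$, the identity
\[
y^-(t,X_2)-y^-(t,X_1)=\int_{X_1}^{X_2}2cA^2\,dX
\]
holds for every $t$. Almost every $X$ is a Lebesgue point of the integrand, viewed as a function with values in $C([0,T])$. For such $X$, the map $y^-$ is differentiable at $(t,X)$ for every $t$. The same is true of $y^+$.

The speeds of the two families differ by at least $2c_0$, so the crossing time $t(X,Y)$ is Lipschitz. It is nondecreasing in both variables. Differentiating $y^-(t,X)=y^+(t,Y)$ gives, almost everywhere,
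\[
t_X=A^2,\qquad t_Y=G^2,\qquad y_X=cA^2,\qquad y_Y=-cG^2 .
\]

For a.e.\ $Y$, we have $G\ne0$ and $H=SG$ at a.e.\ time. Since $t_X=A^2$, both statements hold a.e.\ on $\{A\ne0\}$. By symmetry, $A=G=0$ a.e.\ on $\{AG=0\}$. The composition of an absolutely continuous function with a monotone Lipschitz function is absolutely continuous. Hence $\Phi_Y=\dot\Phi\,G^2$ and $w_Y=SG^2$, both being zero where $G=0$.

On $\{AG\neq0\}$, equation \eqref{a8} and $H=SG$ turn these into the equations for $\Phi_Y$ and $w_Y$ in \eqref{XY}. On $\{A=G=0\}$, both sides of those equations vanish. The equations for $\Psi_X$ and $w_X$ follow by symmetry, and \eqref{XYdata} holds by construction. This completes the proof of Lemma \ref{rep}.\qed

\begin{thebibliography}{99}
\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
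\bibitem{BC} A. Bressan and G. Chen, Lipschitz metrics for a class of nonlinear wave equations, \emph{Arch. Ration. Mech. Anal.} 226 (2017).
\bibitem{BCZ} A. Bressan, G. Chen and Q. Zhang, Unique conservative solutions to a variational wave equation, \emph{Arch. Ration. Mech. Anal.} 217 (2015).
\bibitem{BCo} A. Bressan and A. Constantin, Global conservative solutions of the Camassa--Holm equation, \emph{Arch. Ration. Mech. Anal.} 183 (2007).
\bibitem{BZ} A. Bressan and Y. Zheng, Conservative solutions to a nonlinear variational wave equation, \emph{Comm. Math. Phys.} 266 (2006).
\bibitem{CCS} H. Cai, G. Chen and Y. Shen, Lipschitz optimal transport metric for a wave system modeling nematic liquid crystals, arXiv:2304.11535.
\bibitem{CHS} G. Chen, Y. Hu and Y. Shen, Structurally stable singularities and Lipschitz stable optimal transport metrics for the compressible Euler equations, arXiv:2609.13943.
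\bibitem{CHL} G. Chen, T. Huang and W. Liu, Poiseuille flow of nematic liquid crystals via the full Ericksen--Leslie model, \emph{Arch. Ration. Mech. Anal.} 236 (2020).
\bibitem{CD} D. Clamond and D. Dutykh, Non-dispersive conservative regularisation of nonlinear shallow water (and isentropic Euler equations), \emph{Commun. Nonlinear Sci. Numer. Simul.} 55 (2018).
\bibitem{DM} F. Dias and P. Milewski, On the fully-nonlinear shallow-water generalized Serre equations, \emph{Phys. Lett. A} 374 (2010).
\bibitem{DL} R. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{GKK} S. Gavrilyuk, H. Kalisch and Z. Khorsand, A kinematic conservation law in free surface flow, \emph{Nonlinearity} 28 (2015).
\bibitem{GN} A. E. Green and P. M. Naghdi, A derivation of equations for wave propagation in water of variable depth, \emph{J. Fluid Mech.} 78 (1976).
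\bibitem{G1} B. Guelmame, On the blow-up scenario for some modified Serre--Green--Naghdi equations, \emph{Nonlinear Anal.} (2022).
\bibitem{G2} B. Guelmame, Global weak solutions of the Serre--Green--Naghdi equations with surface tension, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024).
\bibitem{GCJ} B. Guelmame, D. Clamond and S. Junca, Hamiltonian regularisation of the unidimensional barotropic Euler equations, \emph{Nonlinear Anal. Real World Appl.} 64 (2022).
\bibitem{L} J. Lenells, The Hunter--Saxton equation describes the geodesic flow on a sphere, \emph{J. Geom. Phys.} 57 (2007).
\bibitem{LPP} J.-G. Liu, R. L. Pego and Y. Pu, Well-posedness and derivative blow-up for a dispersionless regularized shallow water system, \emph{Nonlinearity} 32 (2019).
\bibitem{PPDC} Y. Pu, R. L. Pego, D. Dutykh and D. Clamond, Weakly singular shock profiles for a non-dispersive regularization of shallow-water equations, \emph{Commun. Math. Sci.} 16 (2018).
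\bibitem{W} D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, \emph{J. Differential Equations} 68 (1987).
\end{thebibliography}

\end{document}
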